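\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{question}{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{claim}{Claim}
\newtheorem*{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\basis}{\underline{x}}
\newcommand{\multimot}{\underline{w}}
\newcommand{\per}{\mathcal{S}}
\newcommand{\faces}{\mathcal{F}}
\newcommand{\tX}{\widetilde{X}}

\title{3--Manifolds are Not Everywhere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that at densities between $1/3$ and $17/48$ a random group in
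\.Zuk's triangular model contains no acylindrical hyperbolic 3--manifold
group, and no subgroup whose boundary is a Sierpi\'nski carpet. This is the
opposite of what happens in Gromov's models. We also give a small
cancellation condition that excludes such subgroups.
\end{abstract}

\maketitle

\section{Introduction}
Let $\F$ be the free group with basis $\basis=\{x_1,\dots,x_r\}$. By a
\emph{multiword} $\multimot$ we mean a finite list of cyclically reduced
words in $\basis^\pm$. It is \emph{geometric} if it can be represented by
disjoint simple curves on the boundary of a handlebody with fundamental
group $\F$, and \emph{virtually geometric} if its lift to some finite index
subgroup is geometric. We are interested in the 3--manifolds that can be
found in $\langle\basis\mid\multimot\rangle$ when subgroups of arbitrary
index are allowed.

\begin{definition}
A \emph{carpet group} is a hyperbolic group whose boundary is a Sierpi\'nski
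carpet. A \emph{carpet subgroup} is a subgroup isomorphic to a carpet group.
It is not required to be quasiconvex.
\end{definition}

The basic examples are the fundamental groups of compact hyperbolic
3--manifolds with non-empty totally geodesic boundary. Every carpet group
contains a surface group \cite{KK00}.

Gromov asked whether every one-ended hyperbolic group has a surface subgroup.
One way to look for a surface is to look first for a 3--manifold, and Gordon
and Wilton \cite{GW10} introduced virtual geometricity in order to do this
for doubles of free groups. Manning \cite{Man10} found words that are not
virtually geometric, and Cashen and Manning \cite{CM15} proved that the
virtually geometric ones are exponentially rare. Wilton \cite{Wil18} later
produced surfaces in doubles by other means.

Subgroups of infinite index behave very differently. By Kapovich and Kleiner
\cite{KK00}, if a hyperbolic group has one-dimensional boundary and does not
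split over a finite or virtually cyclic subgroup, then its boundary is a
circle, a carpet, or a Menger curve. Random groups have Menger curve boundary
\cite{DGP11}, and Dahmani asked which of the Cantor set, the circle and the
carpet occur as boundaries of their quasiconvex subgroups; see \cite{CWi14}.
In the few relators model, and in Gromov's model at every density below
$1/2$, all three occur. Circles were found by Calegari and Walker
\cite{CWa15}, and carpets by Calegari and Wilton in a paper entitled
\emph{3--manifolds everywhere} \cite{CWi14}.

This suggests that a hyperbolic group with Menger curve boundary might always
have a carpet subgroup, which would answer Gromov's question for all such
groups. We show that this fails, and that it fails generically in another
standard model. In \.Zuk's \emph{triangular model} at density $d$
\cite{Zuk03,KoKo13}, the multiword consists of $\lfloor(2r-1)^{3d}\rfloor$
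independent, uniformly chosen, cyclically reduced words of length three, and
the rank $r$ tends to infinity.

\begin{theoremA}
Let $1/3<d<17/48$. With probability tending to one, a random group in the
triangular model at density $d$ is hyperbolic, has property~\textup{(T)}, has
Menger curve boundary, and has no carpet subgroup.
\end{theoremA}

Hyperbolicity and property (T) are known; the new assertion is the last one.
It answers the carpet case of Dahmani's question negatively for these groups.
Theorem~\ref{main} is a version for relators of arbitrary lengths, which
also applies to one-relator groups of large rank. There is a deterministic
statement as well.

\begin{theoremB}
Let $X$ be a polygonal complex in which every face has at least $p$ sides and
every vertex link has girth at least $q$. If
\[\frac1p+\frac3q\leq\frac12,\]
then $\pi_1(X)$ has no carpet subgroup.
\end{theoremB}

This should be compared with the classical condition $1/p+1/q\leq1/2$, which
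excludes spheres. It yields explicit hyperbolic Coxeter groups with Menger
curve boundary and no carpet subgroup (Corollary~\ref{cor:coxeter}). We know
of no earlier examples of hyperbolic groups with these two properties.

Our results show that 3--manifolds with geodesic boundary cannot supply
surface subgroups in general. They do not decide Gromov's question. Nor do we
claim that $17/48$ is optimal, and we leave open the following.

\begin{question}
Is there a density below $1/2$ at which random triangular groups have carpet
subgroups? If so, where is the transition?
\end{question}

The idea of the proof is that the boundary of an acylindrical 3--manifold
cannot be mapped too efficiently to a 2--complex. A carpet subgroup may be
arbitrarily large and distorted, so we work with its dualizing module in
place of a spine. The faces met by the boundary surfaces give a presentation
of this module, and Poincar\'e duality bounds the deficiency of the
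presentation. The outcome, in Section~\ref{sec:area}, is a closed surface
with more than one vertex for every six triangles. Large girth rules out such
a surface at once. Random complexes do have short cycles in their links, but
in Section~\ref{sec:sparse} we show that these are too sparse to be assembled
into such a surface.

\section{Reduced Surfaces}\label{sec:surfaces}

A \emph{polygonal complex} is a connected 2--complex $X$ whose 2--cells, or
\emph{faces}, are polygons with at least three sides, attached along
cyclically reduced edge paths. We write $|f|$ for the number of sides of a
face $f$. A side belongs to the polygon, so several sides of $f$ may lie over
one edge of $X$. The link of a vertex is the graph with a vertex for each
incident end of an edge and an edge for each incident corner. The link in the
presentation complex of $\langle\basis\mid\multimot\rangle$ is the Whitehead
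graph of $\multimot$.

\begin{definition}
A \emph{surface over $X$} is a closed surface $\Sigma$ made from finitely
many copies of faces of $X$ by gluing their sides in pairs, compatibly with
the maps to $X$. It may be disconnected or non-orientable. It is
\emph{reduced} if no two copies of the same side are glued together.
\end{definition}

Let $V(\Sigma)$, $E(\Sigma)$ and $F(\Sigma)$ count vertices, edges and faces,
and let $C(\Sigma)=2E(\Sigma)$ be the number of corners. The \emph{area} of
$\Sigma$ is the number of triangles needed to triangulate it without new
vertices:
\begin{equation}\label{eq:area}
A(\Sigma)=\sum_{f\subset\Sigma}(|f|-2)=C(\Sigma)-2F(\Sigma)
=2V(\Sigma)-2\chi(\Sigma).
\end{equation}
If all faces have at least $p$ sides, then
\begin{equation}\label{eq:corners}
A(\Sigma)\geq(1-2/p)\,C(\Sigma).
\end{equation}
A reduced surface over a covering space of $X$ is also a reduced surface over
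$X$.

The next lemma is a standard application of pictures; compare
\cite{Cul81,BP93}. We write $\Z_2=\Z/2\Z$.

\begin{lemma}\label{lem:picture}
Let $\phi\colon S\to X$ be a map from a closed connected surface. There is a
reduced surface $\Sigma$ over $X$, possibly empty, such that:
\begin{enumerate}
\item the sum of the faces of $\Sigma$ represents $\phi_*[S]\in H_2(X;\Z_2)$;
\item $\chi(\Sigma)\geq\min\{0,\chi(S)\}$;
\item if $\Sigma$ is empty, then $\phi$ is homotopic into the 1--skeleton.
\end{enumerate}
\end{lemma}
\begin{proof}
By transversality we may homotope $\phi$ so that finitely many disjoint discs
are mapped by characteristic maps of faces, the rest of $S$ is mapped to the
1--skeleton, and the preimage of the midpoints of the edges consists of
disjoint circles and arcs. The arcs pair off the sides of the discs. Choose
such a representative with as few discs as possible. If an arc joined two
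copies of the same side, then it would join distinct discs, and on a
neighborhood of their union with the arc $\phi$ could be homotoped, relative
to the boundary, into the 1--skeleton. So this does not happen, and the
pairing defines a reduced surface $\Sigma$. Assertions (1) and (3) are clear.

The surface $\Sigma$ is homeomorphic to a regular neighborhood of the discs
and arcs with its boundary capped off. It is therefore obtained from $S$ by
compressing along disjoint two-sided curves and discarding components.
Neither operation decreases the sum of $\min\{0,\chi\}$ over the components.
This gives (2).
\end{proof}

\begin{definition}
A polygonal complex is \emph{wide} if $A(\Sigma)\geq6V(\Sigma)$ for every
reduced surface $\Sigma$ over it.
\end{definition}

It suffices to check this for connected surfaces.

\begin{lemma}\label{lem:aspherical}
A wide complex is aspherical.
\end{lemma}
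\begin{proof}
Apply Lemma~\ref{lem:picture} to a map from the sphere. Then
$\chi(\Sigma)\geq0$, so $6V(\Sigma)\leq A(\Sigma)\leq2V(\Sigma)$ and $\Sigma$
is empty. The map is homotopic into a graph, hence null-homotopic. A
2--complex with trivial $\pi_2$ is aspherical.
\end{proof}

\section{Acylindrical Groups}\label{sec:acyl}

\begin{definition}
A group $H$ is \emph{acylindrical} if it has a non-empty family
$\per=\{S_1,\dots,S_k\}$ of subgroups, each the fundamental group of a closed
aspherical surface, such that $(H,\per)$ is a 3--dimensional Poincar\'e
duality pair and no non-trivial element of $H$ fixes two distinct points of
$I=\bigsqcup_iH/S_i$.
\end{definition}

\begin{proposition}[Kapovich--Kleiner]\label{prop:kk}
Torsion-free carpet groups are acylindrical.
\end{proposition}
\begin{proof}
It is shown in \cite{KK00} that the peripheral circles of the boundary fall
into finitely many orbits, that the stabilizer of each is a quasiconvex
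surface group with that circle as its limit set, and that the stabilizers of
orbit representatives make the group into a 3--dimensional Poincar\'e duality
pair. Distinct peripheral circles are disjoint, so their stabilizers have no
element of infinite order in common.
\end{proof}

In particular, we will not need to know that carpet groups are virtually
Kleinian. The fundamental group of a cusped hyperbolic 3--manifold of finite
volume is also acylindrical.

Fix an acylindrical group $H$, put $\Lambda=\Z_2[H]$, and let $N$ be the
kernel of the augmentation $\Z_2[I]\to\Z_2$. Thus $N$ consists of the finite
subsets of $I$ of even cardinality. We use the following facts from Bieri and
Eckmann \cite{BE78}. For every $\Lambda$--module $M$ there are isomorphisms
\[H^n(H;M)\cong H_{3-n}(H,\per;M),\qquad H^n(H,\per;M)\cong H_{3-n}(H;M).\]
Together with Poincar\'e duality in the $S_i$, they identify the long exact
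sequences of the pair in cohomology and in homology. Also,
$H_{n+1}(H,\per;\Z_2)=H_n(H;N)$.

\begin{lemma}\label{lem:duality}
With the notation above:
\begin{enumerate}
\item Restriction to the $S_i$, followed by evaluation on their fundamental
classes, is an isomorphism from $H^2(H;\Lambda)$ onto $N\subset\Z_2[I]$.
\item $\dim H_1(H;N)-\dim H_0(H;N)=1-\chi(H)$.
\item $\sum_i\chi(S_i)=2\chi(H)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Duality identifies the map in (1) with the second arrow of the exact sequence
\[0=H_1(H;\Lambda)\to H_1(H,\per;\Lambda)\to\bigoplus_iH_0(S_i;\Lambda)
\to H_0(H;\Lambda),\]
whose last arrow is the augmentation. Next,
$H_n(H;N)\cong H^{2-n}(H;\Z_2)$, and $H^n(H;\Z_2)=0$ for $n\geq3$ because
$\per$ is non-empty. This gives (2). Finally, the Euler characteristic of the
pair is $\chi(H)-\sum_i\chi(S_i)$ by the long exact sequence, and is
$-\chi(H)$ by duality.
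\end{proof}

\section{The Area of the Boundary}\label{sec:area}

The following inequality is the main tool of the paper. It can be viewed as a
combinatorial counterpart of Miyamoto's lower bound for the volume of a
hyperbolic 3--manifold in terms of its geodesic boundary \cite{Miy94}. The
proof of the claim below uses the module version of the familiar bound for
deficiency in terms of Betti numbers; compare \cite{Eps61}.

\begin{theorem}\label{thm:area}
Let $X$ be an aspherical polygonal complex. If $\pi_1(X)$ has an acylindrical
subgroup, then there is a reduced surface $\Sigma$ over $X$ with
$A(\Sigma)<6V(\Sigma)$.
\end{theorem}
\begin{proof}
Let $H$ be the subgroup. It acts freely on the contractible 2--complex $\tX$,
so it is torsion-free. Each $\tX/S_i$ is a 2--complex homotopy equivalent to
a closed surface, and so carries a unique non-zero cellular 2--cycle $z_i$
with $\Z_2$ coefficients. For $j=hS_i\in I$, let $P_j$ be the $h$--translate
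of the full preimage of $z_i$ in $\tX$. For a face $f$ of $\tX$ define
\[\theta(f)=\{j\in I\mid f\in P_j\},\]
and let $\faces$ be the set of faces with $\theta(f)\neq\emptyset$.

The faces of the cycles $z_1,\dots,z_k$ correspond bijectively to the
$H$--orbits of pairs $(j,f)$ with $f\in P_j$. As $H$ acts freely on faces,
every $\theta(f)$ is finite, $\faces/H$ is finite, and
\begin{equation}\label{eq:multiplicity}
\sum_i\sum_{f\in z_i}(|f|-2)=\sum_{f\in\faces/H}\#\theta(f)\,(|f|-2).
\end{equation}

Let $\mathcal{C}^n$ be the module of those $\Z_2$--cochains on the $n$--cells
of $\tX$ whose support meets every $H$--orbit in a finite set. Sending $c$ to
the homomorphism $\sigma\mapsto\sum_hc(h^{-1}\sigma)h$ identifies
$\mathcal{C}^n$ with $\operatorname{Hom}_H(C_n(\tX),\Lambda)$. Hence
$H^2(H;\Lambda)=\mathcal{C}^2/\delta\mathcal{C}^1$. In these terms the
isomorphism of Lemma~\ref{lem:duality}(1) is
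\[[c]\mapsto\{j\in I\mid\langle c,P_j\rangle=1\}.\]
It sends the indicator function of $f$ to $\theta(f)$, so
\begin{equation}\label{eq:two}
\#\theta(f)\geq2\quad\text{for all }f\in\faces.
\end{equation}
Moreover, the image of $[c]$ depends only on the restriction of $c$ to
$\faces$, which has finite support. Since only finitely many orbits of edges
meet faces of $\faces$, we obtain a presentation of $N$. It is the quotient
of $\Z_2[\faces]$ by one relation for each edge $e$ of $\tX$, which says that
the faces of $\faces$ incident to $e$, counted with multiplicity, sum to
zero.

Call the number of sides of faces of $\faces$ lying over $e$ the
\emph{valence} of $e$. Let $E_2$ and $E_3$ be the numbers of $H$--orbits of
edges of valence exactly two and at least three, respectively. A
\emph{region} is a class of the equivalence relation on $\faces$ generated by
sharing an edge of valence two. Let $R$ be the number of $H$--orbits of
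regions.

\begin{claim}
$E_3-R\geq1-\chi(H)$.
\end{claim}

There are no edges of valence one, since $\theta(f)\neq\emptyset$ for
$f\in\faces$. The relation at an edge of valence two says that the two
incident faces have the same image in $N$. Thus $\theta$ is constant on each
region, and by \eqref{eq:two} the stabilizer of a region preserves a finite
subset of $I$ with at least two elements. By acylindricity this stabilizer is
finite, hence trivial. Therefore the quotient of $\Z_2[\faces]$ by the
relations of valence two is a free $\Lambda$--module of rank $R$, and there
is an exact sequence
\[\Lambda^{E_3}\to\Lambda^R\to N\to0.\]
Extend it to a free resolution and take coinvariants. The resulting map
$\Z_2^{E_3}\to\Z_2^R$ has cokernel $H_0(H;N)$, and its kernel surjects onto
$H_1(H;N)$. The claim follows from Lemma~\ref{lem:duality}(2).

Now $R$ is the number of components of a graph with $\#(\faces/H)$ vertices
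and $E_2$ edges, so $\#(\faces/H)\leq E_2+R$. Counting sides and using the
claim,
\begin{equation}\label{eq:count}
\sum_{f\in\faces/H}(|f|-2)\geq2E_2+3E_3-2(E_2+R)\geq3(E_3-R)>-3\chi(H).
\end{equation}

For each $i$, apply Lemma~\ref{lem:picture} to a homotopy equivalence from a
closed surface to $\tX/S_i$. We get a reduced surface $\Sigma_i$ with
$\chi(\Sigma_i)\geq\chi(S_i)$ whose faces sum to $z_i$. In particular, it
contains a copy of every face of $z_i$. Let $\Sigma=\bigsqcup_i\Sigma_i$. By
\eqref{eq:multiplicity}, \eqref{eq:two}, \eqref{eq:count} and
Lemma~\ref{lem:duality}(3),
\[A(\Sigma)>-6\chi(H)=-3\sum_i\chi(S_i)\geq-3\chi(\Sigma).\]
By \eqref{eq:area} the last term equals $\frac32A(\Sigma)-3V(\Sigma)$, and
the theorem follows.
\end{proof}

\begin{corollary}\label{cor:wide}
The fundamental group of a wide complex has no acylindrical subgroup and no
carpet subgroup.
\end{corollary}
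\begin{proof}
By Lemma~\ref{lem:aspherical} the complex is aspherical, so its fundamental
group is torsion-free. Apply Theorem~\ref{thm:area} and
Proposition~\ref{prop:kk}.
\end{proof}

\section{Links of Large Girth}\label{sec:girth}

\begin{proof}[Proof of Theorem B]
Let $\Sigma$ be a reduced surface over $X$. The corners around a vertex of
$\Sigma$ trace a closed path without backtracking in a link of $X$, so there
are at least $q$ of them. By \eqref{eq:corners},
$A(\Sigma)\geq(1-2/p)\,q\,V(\Sigma)$. The hypothesis is equivalent to
$(1-2/p)\,q\geq6$. So $X$ is wide, and Corollary~\ref{cor:wide} applies.
\end{proof}

The minimal pairs $(p,q)$ satisfying the hypothesis are $(3,18)$, $(4,12)$,
$(5,10)$, $(6,9)$, $(8,8)$ and $(14,7)$.

\begin{corollary}
Let $w$ be a cyclically reduced word whose Whitehead graph has girth at least
$7$. If $n|w|\geq14$, then $\langle\basis\mid w^n\rangle$ has no carpet
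subgroup.
\end{corollary}
\begin{proof}
The Whitehead graph has no multiple edges, so $w$ is not a proper power, and
it has order exactly $n$ in the group \cite{LS77}. Attach to the Cayley graph
one face labeled $w^n$ for each coset of $\langle w\rangle$. The result is
simply connected, and its links are copies of the Whitehead graph of $w$. The
group has a torsion-free subgroup of finite index \cite{FKS72}, which acts
freely on this complex. Apply Theorem~B to the quotient, noting that finite
index subgroups of carpet groups are carpet groups.
\end{proof}

For a finite simplicial graph $L$, let $W(L,m)$ be the Coxeter group with a
generator for each vertex and the relation $(st)^m=1$ for each edge $st$. If
$L$ has no triangles, then the Davis complex is a simply connected complex of
$2m$--gons in which every link is $L$; see \cite{Dav08}.

\begin{corollary}\label{cor:coxeter}
Let $L$ be 3--connected of girth at least $7$, for instance the McGee graph,
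and let $m\geq7$. Then $W(L,m)$ is hyperbolic, has Menger curve boundary, and
has no carpet subgroup.
\end{corollary}
\begin{proof}
Coxeter groups are virtually torsion-free, so the last assertion follows from
Theorem~B as above. Making the faces regular right-angled hyperbolic polygons
gives the Davis complex a CAT($-1$) metric, so the group is hyperbolic.

By Mihalik and Tschantz \cite{MT09}, a splitting over a finite or virtually
cyclic subgroup would give a separating set of vertices of $L$ that generates
such a subgroup. This is impossible, because any three vertices generate a
non-elementary group. The boundary is one-dimensional \cite{BM91}, so by
\cite{KK00} it is a circle, a carpet or a Menger curve. It is not a carpet,
by the first paragraph. It is not a circle, because a shortest cycle of $L$
generates a cocompact Fuchsian subgroup of infinite index.
\end{proof}

\begin{remark}
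Girth $5$ does not suffice for any value of $p$. By Andreev's theorem, for
every $m\geq2$ there is a compact hyperbolic truncated icosahedron whose
hexagons meet each other at angle $\pi/m$ and meet the pentagons at right
angles. The reflections in the hexagons generate a carpet group. It is
$W(L,m)$, where $L$ is the 1--skeleton of the dodecahedron.
\end{remark}

\section{Sparse Multiwords}\label{sec:sparse}

Throughout this section $\multimot$ is a multiword whose words have length at
least three, $X$ is its presentation complex, $m\geq3$ is an integer, and
$0<\epsilon<1/4$. Put $K=2m^2(m+3)$.

Divide the words into \emph{blocks}, in a way that depends only on their
lengths. A word of length at most $2m$ is a single block. A longer word is
cut, as a cyclic word, into consecutive blocks with lengths between $m$ and
$2m$, and the corners between these blocks are called \emph{breaks}. At most
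a fraction $1/m$ of the corners of any face are breaks.

Let $\Gamma$ be the bipartite graph whose vertices are the blocks and the
generators, with an edge from a block to $x_i$ for each occurrence of
$x_i^{\pm1}$ in the block. For a graph $\Delta$ mapping to $\Gamma$, let
$\rho(\Delta)$ be the number of its vertices that map to blocks.

\begin{definition}
The multiword is \emph{$(\epsilon,m)$--sparse} if
$-\chi(\Delta)\leq\epsilon\rho(\Delta)$ for every subgraph
$\Delta\subset\Gamma$ with at most $K$ edges.
\end{definition}

A surface over $X$ may use the same face many times. The next lemma shows
that such repetition does no harm.

\begin{lemma}\label{lem:immersion}
Suppose $\multimot$ is $(\epsilon,m)$--sparse. If $\Delta$ is a finite graph
with at most $K$ edges and $\Delta\to\Gamma$ is locally injective, then
$-\chi(\Delta)\leq\epsilon\rho(\Delta)$.
\end{lemma}
\begin{proof}
For $t\geq1$, let $\Delta_t$ consist of the vertices and edges of $\Gamma$
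that have at least $t$ preimages. By local injectivity an edge has no more
preimages than either of its endpoints, so $\Delta_t$ is a subgraph. We have
$\chi(\Delta)=\sum_t\chi(\Delta_t)$ and $\rho(\Delta)=\sum_t\rho(\Delta_t)$,
so it is enough to add up the inequalities for the $\Delta_t$.
\end{proof}

\begin{proposition}\label{prop:vertices}
If $\multimot$ is $(\epsilon,m)$--sparse, then every connected reduced
surface $\Sigma$ over $X$ satisfies
\[(1+2\epsilon)\,V(\Sigma)\leq(\epsilon+12/m)\,C(\Sigma).\]
\end{proposition}
\begin{proof}
Write $C=C(\Sigma)$. Let $\Sigma^*$ be the graph with a vertex for each block
of each face of $\Sigma$, and with an edge for each edge of $\Sigma$, joining
the blocks that contain its two sides. The barycentric subdivision of
$\Sigma^*$ maps to $\Gamma$, and the map is locally injective because
$\Sigma$ is reduced. By Lemma~\ref{lem:immersion}, a subgraph of $\Sigma^*$
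with $n$ vertices and $e\leq K/2$ edges satisfies
\begin{equation}\label{eq:sparse}
e-n\leq\epsilon n.
\end{equation}
If $C<m$, then every face is a single block and $\Sigma^*$ itself violates
\eqref{eq:sparse}, since $E(\Sigma)\geq\frac32F(\Sigma)$. Hence $C\geq m$.

Consider the cyclic sequence of edges around a vertex $v$ of $\Sigma$. If $v$
has degree at most $m$ and no corner at $v$ is a break, then the sequence is
a closed path in $\Sigma^*$, which we call a \emph{loop}. Otherwise we cut
the sequence at every break, and at further corners as needed, into paths in
$\Sigma^*$ of length at most $m$, which we call \emph{arcs}. At most $2C/m$
vertices are of the second kind. Loops and arcs are called \emph{pieces}.
Together the pieces traverse every edge of $\Sigma^*$ exactly twice, so their
total length is $C$.

Say that two pieces are adjacent if they share an edge, or if they are
consecutive arcs at a vertex and the corner between them is not a break. A
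piece is adjacent to at most $m+2$ others. The adjacency graph becomes
connected if we add one edge for each break, so it has at most
$1+C/m\leq2C/m$ components.

We group the pieces into connected \emph{clusters}. A component with fewer
than $m$ pieces is one cluster. In any other component, choose a rooted
spanning tree and repeatedly remove a minimal branch with at least $m$
vertices, joining the final remainder to the last branch removed. This
partitions the component into clusters of between $m$ and $m(m+3)$ pieces.
There are at most $3C/m$ clusters in all.

Consider a cluster of $t$ pieces with total length $c$, of which $a$ are
loops. The union of these pieces is a connected subgraph $D\subset\Sigma^*$
with $e\leq K/2$ edges. Let $b$ be its first Betti number. We make two
observations.

First, $b\geq a-1$. Indeed, identifying the blocks of each face maps
$\Sigma^*$ to the dual graph of $\Sigma$, and takes the loops to the
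boundaries of distinct dual 2--cells. Since $H_2(\Sigma;\Z_2)=\Z_2$, these
boundaries satisfy at most one linear relation modulo two.

Second, $e\leq c-(a-1)$. To see this, take a spanning tree of the cluster. At
most $t-a$ of its $t-1$ edges join two arcs. Each of the others joins two
pieces that share an edge of $\Sigma^*$. These shared edges are distinct, and
each is counted twice in $c$.

Since $D$ has $e-(b-1)$ vertices, \eqref{eq:sparse} reads
$(1+\epsilon)(b-1)\leq\epsilon e$. With the two observations this gives
\[(1+2\epsilon)\,a\leq\epsilon c+2+3\epsilon\leq\epsilon c+3.\]
Sum over the clusters and add the vertices that do not give loops:
\[(1+2\epsilon)\,V(\Sigma)\leq\epsilon C+3\cdot\frac{3C}{m}
+\frac32\cdot\frac{2C}{m}=\Bigl(\epsilon+\frac{12}{m}\Bigr)C.\qedhere\]
\end{proof}

\section{Carpet Subgroups are Rare}\label{sec:rare}

A \emph{random multiword} with prescribed lengths $n_1,\dots,n_k$ is obtained
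by choosing the $i$th word uniformly among the cyclically reduced words of
length $n_i$, independently for each $i$. The number of words and their
lengths may depend on $r$. The next lemma is a first moment estimate of the
kind that is usual for random groups; see \cite{Oll05}.

\begin{lemma}\label{lem:random}
Fix $m\geq3$, $0<\epsilon<1/4$ and $\alpha<1+\epsilon$. A random multiword
with lengths at least three and total length at most $r^\alpha$ fails to be
$(\epsilon,m)$--sparse with probability $O(r^{\alpha-1-\epsilon})$.
\end{lemma}
\begin{proof}
Conditioned on all the other letters, a given letter is uniformly distributed
over at least $2r-2$ values. So the probability that $e$ specified positions
carry specified generators, up to sign, is at most $(r-1)^{-e}$. There are at
most $r^\alpha$ blocks, each with at most $2m$ letters. Hence the expected
number of subgraphs $\Delta\subset\Gamma$ with $e\leq K$ edges, $\rho$
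blocks, $g$ generators and no isolated vertices is
\[O\bigl(r^{\alpha\rho+g-e}\bigr)=O\bigl(r^{(\alpha-1)\rho+\chi(\Delta)}\bigr).\]
If $-\chi(\Delta)>\epsilon\rho$, then $\rho\geq1$ and the exponent is less
than $\alpha-1-\epsilon$. There are boundedly many choices of $(e,\rho,g)$,
and a subgraph that violates sparsity still does so after its isolated
vertices are deleted.
\end{proof}

\begin{theorem}\label{main}
Let $p\geq3$ and $\alpha<\frac{5p+2}{4p+4}$. Let $\multimot$ be a random
multiword in rank $r$ with all lengths at least $p$ and total length at most
$r^\alpha$. There is $\delta>0$ such that, with probability
$1-O(r^{-\delta})$, the presentation $\langle\basis\mid\multimot\rangle$ is
aspherical and the group it defines has no acylindrical subgroup and no
carpet subgroup.
\end{theorem}
\begin{proof}
Choose $\epsilon>0$ with $\alpha-1<\epsilon<\frac{p-2}{4p+4}$. The upper
bound is equivalent to $6\epsilon/(1+2\epsilon)<1-2/p$, so we can choose
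$m\geq3$ with
\[\frac{6(\epsilon+12/m)}{1+2\epsilon}\leq1-\frac2p.\]
By Lemma~\ref{lem:random}, $\multimot$ is $(\epsilon,m)$--sparse with the
required probability. In that case Proposition~\ref{prop:vertices} and
\eqref{eq:corners} show that every connected reduced surface over the
presentation complex has
\[6V(\Sigma)\leq(1-2/p)\,C(\Sigma)\leq A(\Sigma).\]
So the complex is wide. Apply Lemma~\ref{lem:aspherical} and
Corollary~\ref{cor:wide}.
\end{proof}

We record the consequences for many short relators and for a few long ones.

\begin{corollary}[Polygonal models]\label{cor:polygonal}
Fix $p\geq3$ and $d<\frac{5p+2}{4p(p+1)}$. A group with $r$ generators and
$\lfloor(2r-1)^{pd}\rfloor$ random relators of length $p$ has no carpet
subgroup, with probability tending to one as $r\to\infty$.
\end{corollary}
\begin{proof}
Take $\alpha$ slightly larger than $pd$.
\end{proof}

\begin{corollary}[Few relators in large rank]
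Fix $k\geq1$ and $0<\beta<5/4$. A group with $r$ generators and $k$ random
relators of length $\lfloor r^\beta\rfloor$ has no carpet subgroup, with
probability tending to one as $r\to\infty$.
\end{corollary}
\begin{proof}
Take $\beta<\alpha<5/4$, and then take $p$ large.
\end{proof}

Thus the theorem of Calegari and Wilton depends on the relators being long
compared with the rank, even when there is only one relator.

\begin{proof}[Proof of Theorem A]
For $p=3$ the bound in Corollary~\ref{cor:polygonal} is $17/48$. So, with
probability tending to one, the group has no carpet subgroup and, by
Theorem~\ref{main}, its presentation is aspherical. For $1/3<d<1/2$ it is
also infinite, hyperbolic and has property (T), with probability tending to
one \cite{Zuk03,KoKo13}. Such a group does not split, and its boundary is
one-dimensional \cite{BM91}. By \cite{KK00} the boundary is a circle, a
carpet or a Menger curve. It is not a circle, since virtually Fuchsian groups
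do not have property (T). It is not a carpet, since the group is a subgroup
of itself.
\end{proof}

\end{document}
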